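\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\textnormal E}}
\newcommand\PP{{\textnormal P}}
\newcommand\Var{{\rm Var}}
\newcommand\Cov{{\rm Cov}}
\newcommand\I{{\mathbb I}}
\title{\bf A short proof of the record bounds for Gaussian fields in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Aza\"\i s and Pham bounded, at every level, the tail of the maximum of a stationary Gaussian field over a limit of connected polygons and over a convex body of $\R^3$. We give a simpler proof of both bounds, under the same hypotheses, in which no angle is computed. The edges of a polytope are treated all at once through the total variation of a concave function, and an exponential variable replaces the Fourier analysis of the Hessian.
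\end{abstract}

\textbf{Key-words:} Gaussian fields, record method, Rice formula, mean width.\\
\indent\textbf{Classifications:} 60G15, 60G60, 60G70.

\section{Introduction}
To threshold a noisy image, or to assess the highest wave in a region of the sea, one needs the probability that the maximum of a Gaussian field exceeds a level $u$. Closed formulas being rare, this probability is usually estimated through
\begin{itemize}
\item volumes of tubes, Sun \cite{Sun};
\item double sums, Piterbarg \cite{Pit};
\item the mean Euler characteristic, Adler and Taylor \cite{AT};
\item the mean number of local maxima, Aza\"\i s and Wschebor \cite{AW};
\item the mean number of record points, Rychlik \cite{Ryc} and Mercadier \cite{Mer}.
\end{itemize}
The last approach looks at the lowest point of the excursion set. From it, Aza\"\i s and Pham \cite{AP} derived two explicit bounds that hold for every $u$. These are Theorem \ref{th2d} below, in the plane, and their main result, Theorem \ref{th3d}, in dimension 3. We know of no proof other than theirs.

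We keep their framework: reduce to a smooth field on a polytope, then count record points on each face with the Rice formula. We replace the four arguments that turn this count into the bounds.
\begin{itemize}
\item \emph{Edges in $\R^3$.} This is the longest part of \cite{AP}. A trivariate Gaussian integral is evaluated for each edge, and the resulting arctangents are cancelled by spherical trigonometry. We observe that the sum over the edges, before expectations are taken, is bounded by the variation of one concave function (Section \ref{s3}).
\item \emph{The Hessian.} In \cite{AP} it is handled with the Fourier formula of Li and Wei \cite{LW} and residues. Here the lack of memory of the exponential law is enough (Section \ref{s4}).
\item \emph{Faces of codimension one.} We average the bounds obtained from below and from above. The slopes of the faces then play no role (Section \ref{s2}).
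\item \emph{Non-convex polygons.} In \cite{AP} they are cut recursively into ``emptyable'' pieces, swept in alternating directions, with a correction for each cut. We use a union bound over pieces that share a vertex, which creates no boundary term (Section \ref{s2}).
\end{itemize}
Several ingredients are classical. Removing a common event from a union bound is the idea of Hunter's inequality \cite{Hun}, and planar pieces are glued by inclusion--exclusion in \cite{AP2} to obtain asymptotics. The link between mean width and Gaussian maxima goes back to Sudakov \cite{Sud}. Splitting a planar Hessian into its trace and its traceless part is standard in the study of critical points, see \cite{LH,BE,Che}.

The only substantial result that we quote is the Rice formula, which \cite{AP} also uses. Let $F\subset\R^k$ be open and bounded. Let $(Z,V)$ be a stationary Gaussian field with $\mathcal C^\infty$ paths near $\overline F$ and values in $\R^k\times\R^m$, such that $Z(t)$ has a density $p$. For every $y\in\R^k$ and every closed set $C\subset\R^m$,
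\begin{equation}\label{rice}
\E\,{\rm card}\{t\in F: Z(t)=y,\ V(t)\in C\}=\sigma_k(F)\,p(y)\,\E\big(|\det Z'(t)|\,\I_{V(t)\in C}\mid Z(t)=y\big).
\end{equation}
See \cite[Theorems 6.2 and 6.4, Proposition 6.5]{AW}, and let continuous weights decrease to $\I_C$.

\subsection*{Notation}
\begin{itemize}
\item $d$ is 2 or 3. The \emph{height} of $t\in\R^d$ is $t_d$. A vector of height zero is \emph{horizontal}.
\item $M_B=\sup_{t\in B}X(t)$, and $X'_\alpha$, $X''_{\alpha\beta}$ are directional derivatives.
\item $\sigma_k$ is the $k$-dimensional Hausdorff measure. For a convex body $S\subset\R^3$, $\lambda(S)$ is the caliper diameter, that is, the width averaged over all directions.
\item A \emph{polygon} is a finite union of closed non-degenerate triangles, so it may have holes. Its \emph{vertices} are the boundary points near which it is not a half-plane. The rest of its boundary consists of open \emph{edges}.
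\item $H\preceq0$ says that $H$ is negative semi-definite, and $x^\pm=\max(\pm x,0)$.
\item $\varphi$, $\Phi$ and $\overline\Phi$ are the standard normal density, distribution function and tail.
\end{itemize}

\section{The record bound in dimension 2}\label{s2}
Both theorems use the following hypothesis.\medskip

\noindent\textbf{Assumption 1:} $X$ is a stationary Gaussian field with $\mathcal C^1$ paths on a neighborhood of the compact set $S\subset\R^d$, normalized by
\begin{equation}\label{norm}
\E X(t)=0,\qquad \Var\, X(t)=1,\qquad \Var\, X'(t)=I_d.
\end{equation}
The derivative $X''_{11}(t)$ exists, and its variance is $1+c^2$ with $c>0$.

\begin{theorem}[\cite{AP}]\label{th2d}
Let $S\subset\R^2$ be a Hausdorff limit of connected polygons $S_n$. Under Assumption 1, for every $u\in\R$,
$$
\PP\{M_S\geq u\}\leq\overline\Phi(u)+\frac{\liminf_n\sigma_1(\partial S_n)}{2\sqrt{2\pi}}\,\varphi(u)+\frac{\sigma_2(S)}{2\pi}\big[c\varphi(u/c)+u\Phi(u/c)\big]\varphi(u).
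$$
\end{theorem}

The next definitions, and Steps 2 and 3 of the proof, are written for both values of $d$, since Section \ref{s3} uses them again.

Let $Q$, contained in the domain of $X$, be a connected polygon or a three-dimensional convex polytope, \emph{whose vertices have distinct heights}. Faces are relatively open, and the interior of $Q$ counts as a face. For a face $F$ of dimension $k\geq1$, choose an orthonormal basis $\alpha_1,\dots,\alpha_{k-1},\eta$ of its directions, with the $\alpha_i$ horizontal and $\eta=\eta_F$ pointing upward. For a smooth field put
$$
H_F(t)=\big(X''_{\alpha_i\alpha_j}(t)\big)_{i,j<k},\qquad
C_F=\{x\in\R^d:\ \langle x,\gamma\rangle\leq0\text{ for all horizontal inward }\gamma\}.
$$
Here $\gamma$ is \emph{inward} if $t+h\gamma\in Q$ for small $h>0$, a property which does not depend on $t\in F$. When $k=1$ the matrix $H_F$ is empty, and we agree that $\det H_F=1$ and $H_F\preceq0$.

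\begin{definition}
A point $t\in F$ is a record point if
$$X(t)=u,\qquad X'(t)\in C_F,\qquad H_F(t)\preceq0.$$
It is ascending if $X'_\eta(t)\geq0$ and descending if $X'_\eta(t)\leq0$. The numbers of such points in a set $B$ are denoted by $N^+(B)$ and $N^-(B)$.
\end{definition}
Almost surely $X\neq u$ at every vertex. On this event, the first and second order conditions for a maximum give:
\begin{itemize}
\item[(R)] if $X(T)=u$, and $X\leq u$ at the points of $Q$ that are near $T$ and not higher than $T$, then $T$ is an ascending record point.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th2d}]
In Steps 1 and 2, $X$ is any stationary Gaussian field with $\mathcal C^\infty$ paths that satisfies (\ref{norm}).\medskip

\noindent\emph{Step 1: Counting.} We show, for a connected polygon $Q$, that
\begin{equation}\label{count}
\PP\{M_Q>u\}-\overline\Phi(u)\leq\E N^+(Q).
\end{equation}
The point is that, for \emph{any} $v$ in the closure of a set $B$,
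\begin{equation}\label{base}
\PP\{M_B>u\}-\overline\Phi(u)=\PP\{M_B>u\geq X(v)\}.
\end{equation}
Thus sets whose closures share a point can also share the term $\overline\Phi(u)$.

Call \emph{basin} a connected component of $Q\cap\{t_2<z\}$, for some $z\in\R$. Basins are open in $Q$, and $Q$ is one of them. Since no edge is horizontal,
\begin{itemize}
\item[(L)] if $t\in Q$ is not a vertex, the points of $Q$ strictly lower than $t$ in a small disc around $t$ form a convex set with $t$ in its closure.
\end{itemize}
In particular, the lowest point of a basin is a vertex. We prove (\ref{count}) for every basin $U$ in place of $Q$, by induction on the number of vertices in $U$.

Let $v$ be the highest vertex in $U$, and let $K=U\cap\{t_2\leq v_2\}$. The components $U_1,\dots,U_r$ of $U\cap\{t_2<v_2\}$ are basins with fewer vertices. The case $r=0$ is allowed, and starts the induction. We claim that
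\begin{equation}\label{share}
K=\{v\}\cup\overline U_1\cup\dots\cup\overline U_r,\qquad v\in\overline U_i\ \text{ for every }i.
\end{equation}
Indeed, by (L), each point of $K\setminus\{v\}$ lies in exactly one $\overline U_i$. This gives the equality, and shows that a set $\overline U_i$ missing $v$ would be open and closed in $K$. But $K$ is connected. To see this, note that $U\setminus K$ contains no vertex, so it consists of finitely many disjoint trapezoids or triangles standing on the line $t_2=v_2$. Collapsing each of them onto its base maps $U$ continuously onto $K$.

Suppose that $M_K\leq u<M_U$, and let $T$ be a lowest point of the closure of $\{t\in U:X(t)>u\}$. Then $T\in U$, $T_2\geq v_2$ and $X(T)\geq u$. A point of $U$ not higher than $T$ either belongs to $K$ or, by (L), is a limit of points of $U$ strictly lower than $T$. In both cases $X\leq u$ at that point. So $X(T)=u$ and (R) applies. Together with (\ref{share}), this yields almost surely
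$$
\I_{M_U>u\geq X(v)}\leq\sum_{i=1}^r\I_{M_{U_i}>u\geq X(v)}+N^+\big(U\cap\{t_2\geq v_2\}\big).
$$
Take expectations. By (\ref{base}) and the induction hypothesis, the $i$-th term contributes at most $\E N^+(U_i)$. Hence $\PP\{M_U>u\}-\overline\Phi(u)\leq\E N^+(U)$, as required.\medskip

\noindent\emph{Step 2: The Rice formula.} Reversing the vertical axis turns (\ref{count}) into the same inequality with $N^-$. Therefore
\begin{equation}\label{avg}
\PP\{M_Q>u\}\leq\overline\Phi(u)+\tfrac12\,\E\big(N^+(Q)+N^-(Q)\big).
\end{equation}
On a face $F$ of dimension $k\geq1$, consider $Z=(X,X'_{\alpha_1},\dots,X'_{\alpha_{k-1}})$. At a record point $Z=(u,0,\dots,0)$, because the vectors $\pm\alpha_i$ are inward. When $Z$ takes this value, $|\det Z'|=|X'_\eta|\,|\det H_F|$. Moreover, by stationarity, $X'(t)$ is independent of $(X(t),X''(t))$. So (\ref{rice}), with $V=(X',H_F)$, gives
\begin{equation}\label{face}
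\tfrac12\,\E\big(N^+(F)+N^-(F)\big)=\frac{\sigma_k(F)\,\varphi(u)}{(2\pi)^{(k-1)/2}}\,D_F\,w_F,
\end{equation}
where
$$
D_F=\E\big(|\det H_F(t)|\,\I_{H_F(t)\preceq0}\mid X(t)=u\big),\qquad
w_F=\tfrac12\,\E\big(|\langle\xi_F,\eta\rangle|\,\I_{\xi_F\in C_F}\big),
$$
and $\xi_F$ is a standard Gaussian vector of the space $\{\alpha_1,\dots,\alpha_{k-1}\}^\perp$. If $k=d$, the cone $C_F$ is this whole space. If $k=d-1$, it is one half of it, and the symmetry $\xi_F\mapsto-\xi_F$ exchanges the two halves. Thus
\begin{equation}\label{w}
w_F=\frac1{\sqrt{2\pi}}\quad\text{if }k=d,\qquad w_F=\frac1{2\sqrt{2\pi}}\quad\text{if }k=d-1.
\end{equation}

\noindent\emph{Step 3: Removing the smoothness.} Let $X$ satisfy Assumption 1, and write $\Delta_hf(t)=(f(t+h\alpha)-f(t))/h$. We shall use that
\begin{equation}\label{four}
\lim_{h\to0}\Var(\Delta_hX'_\alpha)=1+c^2\quad\text{for every horizontal unit vector }\alpha.
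\end{equation}
For $d=2$ this holds because jointly Gaussian variables that converge almost surely converge in $L^2$.

Let $Y=Y_\epsilon$ be the convolution of $X$ with a smooth probability density supported in the ball of radius $\epsilon$. Averaging the values of a stationary field does not increase the variance, and $\Delta_hY'_\alpha$ is an average of values of $Y''_{\alpha\alpha}$, as well as of $\Delta_hX'_\alpha$. Hence
$$
\Var(\Delta_hY'_\alpha)\leq\Var(Y''_{\alpha\alpha})=\lim_{h'\to0}\Var(\Delta_{h'}Y'_\alpha)\leq1+c^2.
$$
Letting $\epsilon\to0$ and then $h\to0$, we get $\Var(Y''_{\alpha\alpha})\to1+c^2$. Now $\E(Y''_{ij}Y''_{lm})$ is a fourth derivative of the covariance, so it is symmetric in its four indices. By polarization,
\begin{equation}\label{tensor}
\E(Y''_{ij}Y''_{lm})\longrightarrow\Gamma_{ijlm}:=\tfrac{1+c^2}{3}\,(\delta_{ij}\delta_{lm}+\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}),\qquad i,j,l,m<d.
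\end{equation}
The Gram--Schmidt procedure provides upper triangular matrices $A_\epsilon\to I_d$ such that the field $X_\epsilon(t)=Y(A_\epsilon t)/\sqrt{\Var\,Y}$ satisfies (\ref{norm}). As $A_\epsilon$ maps horizontal vectors to horizontal vectors, (\ref{tensor}) also holds for $X_\epsilon$, in any horizontal orthonormal basis.

By (\ref{norm}), the covariance of $X_\epsilon(t)$ with its Hessian is $-I_d$. So the law of the matrix $H_F$ of $X_\epsilon$, given $X_\epsilon(t)=u$, tends to that of a symmetric Gaussian matrix $G$ of size $k-1$ with
\begin{equation}\label{G}
\E G_{ij}=-u\delta_{ij},\qquad\Cov(G_{ij},G_{lm})=\Gamma_{ijlm}-\delta_{ij}\delta_{lm}.
\end{equation}
The function $H\mapsto|\det H|\,\I_{H\preceq0}$ is continuous with polynomial growth, so $D_F$ tends to $D_{k-1}:=\E(|\det G|\,\I_{G\preceq0})$. Finally $X_\epsilon\to X$ uniformly on $Q$. By (\ref{avg}), (\ref{face}) and Fatou's lemma,
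\begin{equation}\label{main}
\PP\{M_Q>u\}\leq\overline\Phi(u)+\varphi(u)\sum_{k=1}^d\frac{D_{k-1}}{(2\pi)^{(k-1)/2}}\sum_{\dim F=k}\sigma_k(F)\,w_F.
\end{equation}
Here $D_0=1$. In size one, $G$ is normal with mean $-u$ and variance $c^2$, so $D_1=c\varphi(u/c)+u\Phi(u/c)$.\medskip

\noindent\emph{Step 4: Conclusion.} After rotations by angles tending to zero, each $S_n$ has vertices of distinct heights. For large $n$, (\ref{main}) and (\ref{w}) give
$$
\PP\{M_{S_n}>u\}\leq\overline\Phi(u)+\frac{\sigma_1(\partial S_n)}{2\sqrt{2\pi}}\,\varphi(u)+\frac{\sigma_2(S_n)}{2\pi}\,D_1\,\varphi(u).
$$
By continuity $M_{S_n}\to M_S$. Also $\limsup_n\sigma_2(S_n)\leq\sigma_2(S)$, since every neighborhood of $S$ eventually contains $S_n$. Fatou's lemma gives the stated bound for $\PP\{M_S>u\}$. The bound is continuous in $u$, so it holds for $\PP\{M_S\geq u\}$.
\end{proof}

\section{The record bound in dimension 3}\label{s3}
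For $d=3$, the only weights not given by (\ref{w}) are those of the edges. Their sum can be bounded without computing any of them.

\begin{lemma}\label{edges}
If $Q\subset\R^3$ is a convex polytope as in Section \ref{s2}, then
$$\sum_{\dim F=1}\sigma_1(F)\,w_F\leq\frac{2\lambda(Q)}{\sqrt{2\pi}}.$$
\end{lemma}
\begin{proof}
A single standard Gaussian vector $\xi$ of $\R^3$ can serve as $\xi_F$ for all the edges. Let $O$ and $O'$ be the lowest and highest vertices, and put
$$g(z)=\max\{\langle\xi,s\rangle:\ s\in Q,\ s_3=z\},\qquad O_3\leq z\leq O'_3.$$
Since $Q$ is convex, $g$ is concave. Its total variation is therefore $2\max_{s\in Q}\langle\xi,s\rangle-\langle\xi,O+O'\rangle$.

If $\xi\in C_F$, then $g(t_3)=\langle\xi,t\rangle$ for all $t\in F$, because $s-t$ is inward for every $s\in Q$. In that case $\sigma_1(F)|\langle\xi,\eta_F\rangle|$ is the variation of $g$ over the interval of heights of $F$.

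Almost surely, the edges with $\xi\in C_F$ have disjoint intervals of heights. Indeed, if the intervals of two edges $F\neq F'$ meet, fix $t\in F$ and $t'\in F'$ of equal height. Then $\xi\in C_F\cap C_{F'}$ forces $\langle\xi,t-t'\rangle=0$, which has probability zero. Hence, almost surely,
$$
\sum_{\dim F=1}\sigma_1(F)\,|\langle\xi,\eta_F\rangle|\,\I_{\xi\in C_F}\leq2\max_{s\in Q}\langle\xi,s\rangle-\langle\xi,O+O'\rangle.
$$
The left side has mean $2\sum\sigma_1(F)w_F$. The direction of $\xi$ is uniform and independent of $\|\xi\|$, so the right side has mean $\lambda(Q)\,\E\|\xi\|=4\lambda(Q)/\sqrt{2\pi}$.
\end{proof}

We can now prove the main result of \cite{AP}, where the surface area $\sigma_2(\partial S)$ is written $\sigma_2(S)$.

\begin{theorem}[\cite{AP}]\label{th3d}
Let $S\subset\R^3$ be compact and convex, with non-empty interior. Suppose that Assumption 1 holds and that $\Cov(X(s),X(t))=\rho(\|s-t\|^2)$ whenever $s_3=t_3$, with $\rho$ of class $\mathcal C^2$. Then $c^2=12\rho''(0)-1$ and, for every $u\in\R$,
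\begin{align*}
\PP\{M_S\geq u\}\leq{}&\overline\Phi(u)+\frac{2\lambda(S)}{\sqrt{2\pi}}\,\varphi(u)+\frac{\sigma_2(\partial S)}{4\pi}\big[c\varphi(u/c)+u\Phi(u/c)\big]\varphi(u)\\
&+\frac{\sigma_3(S)}{(2\pi)^{3/2}}\left[u^2-1+\frac{(8\rho''(0))^{3/2}}{\sqrt{24\rho''(0)-2}}\exp\Big(-\frac{u^2}{24\rho''(0)-2}\Big)\right]\varphi(u).
\end{align*}
\end{theorem}
\begin{proof}
Let $Q\subset S$ be a convex polytope as in Section \ref{s2}. Steps 2 and 3 derive (\ref{main}) from (\ref{count}) and (\ref{four}), so we first check these two facts.

For (\ref{count}), let $O$ be the lowest vertex, and consider a smooth field with $X(O)\leq u<M_Q$. Let $T$ be a lowest point of the closure of $\{t\in Q:X(t)>u\}$. Every point of $Q\setminus\{O\}$ is a limit of strictly lower points of $Q$, so $X\leq u$ on $Q\cap\{t_3\leq T_3\}$. Thus $X(T)=u$, and (R) and (\ref{base}) give (\ref{count}).

For (\ref{four}), let $\alpha$ be a horizontal unit vector. Then
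$$
\Cov\big(X'_\alpha(t),X'_\alpha(t+h\alpha)\big)=-2\rho'(h^2)-4h^2\rho''(h^2)=1-6\rho''(0)h^2+o(h^2),
$$
so $\Var(\Delta_hX'_\alpha)\to12\rho''(0)$. Taking $\alpha$ along the first axis identifies this limit with $1+c^2$.

It remains to read off the three terms of (\ref{main}).
\begin{itemize}
\item The edges contribute at most $2\lambda(Q)\varphi(u)/\sqrt{2\pi}$, by Lemma \ref{edges}.
\item The two-dimensional faces contribute $\sigma_2(\partial Q)D_1\varphi(u)/(4\pi)$, by (\ref{w}).
\item The interior contributes $\sigma_3(Q)D_2\varphi(u)/(2\pi)^{3/2}$, by (\ref{w}). A negative semi-definite $2\times2$ matrix has a non-negative determinant, so $D_2\leq\E(\det G)^+$. By Lemma \ref{hess} below, this expectation is the last bracket of the theorem.
\end{itemize}
Now let $Q\to S$ in the Hausdorff distance. Mean width, surface area and volume are continuous on convex bodies, and we conclude as in Step 4.
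\end{proof}

\section{Computation of the positive part of the Hessian determinant}\label{s4}
\begin{lemma}\label{hess}
Let $G$ be the $2\times2$ matrix of (\ref{G}), and put $a=\frac23(1+c^2)=8\rho''(0)$. Then
$$\E(\det G)^+=u^2-1+\frac{a^{3/2}}{\sqrt{3a-2}}\exp\Big(-\frac{u^2}{3a-2}\Big).$$
\end{lemma}
\begin{proof}
By (\ref{G}), the Gaussian variables
$$\tau=\tfrac12(G_{11}+G_{22}),\qquad\zeta_1=\tfrac12(G_{11}-G_{22}),\qquad\zeta_2=G_{12}$$
are independent, with means $-u,0,0$ and variances $a-1,\ a/2,\ a/2$. So $\det G=\tau^2-R$, where $R=\zeta_1^2+\zeta_2^2$ is exponential with mean $a$ and independent of $\tau$. For $x\geq0$, lack of memory gives
$$\E(x-R)^+=x-a+\E(R-x)^+=x-a+ae^{-x/a}.$$
Take $x=\tau^2$ and average. We have $\E\tau^2-a=u^2-1$, and completing the square gives
$$\E\, e^{-\tau^2/a}=\sqrt{\frac{a}{3a-2}}\,\exp\Big(-\frac{u^2}{3a-2}\Big).$$
The lemma follows.
\end{proof}

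\end{document}
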